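\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Rb{\mathbb{R}}
\newcommand\re{\operatorname{Re}}
\newcommand\br[2]{\left[\begin{array}{c}#1\\ #2\end{array}\right]}

\title[Hypergeometric process with Jack parameter]{Gap probability and Dyson's constant for the hypergeometric process with arbitrary Jack parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The point process governed by the hypergeometric kernel has a deformation depending on the Jack parameter $\theta=\beta/2>0$. We compute its gap probability for every $\theta$ and almost all values of the other parameters. The result is an explicit series of conformal blocks with central charge $1-6(1-\theta)^2/\theta$. It converges for gaps of any size and replaces the Painlev\'e~VI $\tau$-function of the case $\theta=1$. We also obtain the large gap asymptotics, including the constant factor, which is a product of Barnes double gamma functions.
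\end{abstract}
\maketitle

\section{Introduction}
Gap probabilities of determinantal point processes are Fredholm determinants, and for the classical kernels they are Painlev\'e $\tau$-functions. The differential equation fixes the large gap asymptotics except for one multiplicative constant. For the sine kernel, its value $2^{1/12}e^{3\zeta'(-1)}$ was predicted by Dyson \cite{dyson} and established in \cite{ehrhardt,krasovsky}.

The hypergeometric kernel of Borodin and Olshanski \cite{BO} comes from harmonic analysis on $U(\infty)$ and depends on four parameters $z,z',w,w'$. Borodin and Deift \cite{BD} showed that its gap probability $D(t)$, $0<t<1$, is a $\tau$-function of Painlev\'e~VI. Lisovyy \cite{L} found that $D(t)\sim C(1-t)^{zz'}$ as $t\to1$ and conjectured the value of $C$. Painlev\'e~VI $\tau$-functions were later expanded in conformal blocks of central charge one \cite{GIL,GL}. Their connection constant for generic monodromy was conjectured in \cite{ILT} and derived in \cite{ILP}.

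All these results concern the symmetry class $\beta=2$. The underlying $zw$-measures, however, exist for every Jack parameter $\theta=\beta/2>0$ \cite{O}. The values $\theta=\frac12$ and $\theta=2$ correspond to the symmetric spaces $U(\infty)/O(\infty)$ and $U(2\infty)/Sp(\infty)$. For general $\theta$ no determinantal structure or Riemann--Hilbert problem is available. Correlation functions of the related $z$-measures \cite{kerov} have been studied for special parameters \cite{BOz,strahov}. For the $\beta$-Jacobi ensemble, which is a degenerate case with finitely many particles, the gap probability solves a linear Fuchsian system \cite{FK,FR}. To our knowledge, neither a formula for $D(t)$ nor its asymptotics as $t\to1$ was known for non-degenerate $zw$-measures with $\theta\neq1$.

This paper provides both, for all $\theta>0$. Theorem~\ref{series} gives the absolutely convergent expansion
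\[
D(t)=(1-t)^{\frac{(z+w')(z'+w')}{\theta}}\sum_{k\geq0}\Omega_kC_k\,t^{k(1+z+z'+w+w')+\theta k(k-1)}
\sum_{\mu,\nu}B^{(k)}_{\mu\nu}\,t^{|\mu|+|\nu|}.
\]
Here $\mu,\nu$ are Young diagrams, $B^{(k)}_{\mu\nu}$ is a product over their boxes, $C_k$ is a product of gamma functions and $\Omega_k$ is a finite trigonometric sum. Theorem~\ref{dysonthm} states that $D(t)\sim C(1-t)^{zz'/\theta}$ as $t\to1$, where
\begin{equation}\label{C}
C=G_\theta\br{1-z,1+z,1-z',1+z',1+w,1+w',1+z+z'+w,1+z+z'+w'}{1-z-z',1+z+z',1+z+w,1+z+w',1+z'+w,1+z'+w'}.
\end{equation}
The function $G_\theta$ is the reciprocal double gamma function with periods $1,\theta$, normalized by $G_\theta(1)=1$. The bracket denotes the product over the upper row divided by the product over the lower row. At $\theta=1$, (\ref{C}) is the formula of \cite{L}. Double gamma functions also occur in the constants predicted for continuous $\beta$-ensembles, see \cite{Fhard}.

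The first theorem excludes a set of values of $z+z'+w+w'$ of measure zero, on which small denominators appear. The second has no such restriction, but it uses positivity of the measure. Their proofs are independent.

Section~\ref{zw} introduces the measures. In Section~\ref{pairs} we estimate the coefficients $B^{(k)}_{\mu\nu}$. Section~\ref{finite} solves a connection problem for a difference equation, which yields the gap probability for finite $N$. The two main theorems are proved in Sections~\ref{ser} and~\ref{asy}. Section~\ref{spec} treats special cases and the Whittaker limit. Properties of $G_\theta$ are listed in Appendix~A.

\section{$zw$-measures with Jack parameter}\label{zw}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Zb^N$ be a signature. Throughout the paper,
\[
\ell_i=\lambda_i+\theta(N-i),\qquad d=1+\theta(N-1),\qquad s=z+z'+w+w'.
\]
The $zw$-measure is $P_N(\lambda)=Z_N^{-1}V(\ell)\prod_i\rho(\ell_i)$, where
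\begin{gather*}
V(\ell)=\prod_{i<j}f(\ell_i-\ell_j),\qquad f(x)=\frac{x\,\Gamma(x+\theta)}{\Gamma(x+1-\theta)},\\
\rho(x)^{-1}=\Gamma(z+d-x)\Gamma(z'+d-x)\Gamma(w+1+x)\Gamma(w'+1+x).
\end{gather*}
The reflection $\ell_i\mapsto d-1-\ell_{N+1-i}$ exchanges $(z,z')$ and $(w,w')$. We will often use the ratio
\begin{equation}\label{g}
g(x)=\frac{f(x+1)}{f(x)}=\Bigl(1+\frac{\theta}{x}\Bigr)\Bigl(1+\frac{\theta}{x+1-\theta}\Bigr).
\end{equation}

For complex parameters with $\re s>-1$, the normalizing sum converges absolutely. It is given by the multivariate Dougall formula \cite{O}:
\begin{equation}\label{dougall}
Z_N(z,z',w,w')=\prod_{j=0}^{N-1}\frac{\Gamma(\theta+j\theta)\,\Gamma(1+s+j\theta)}{\Gamma(\theta)\,\gamma_j},
\end{equation}
\[
\gamma_j=\Gamma(1+z+w+j\theta)\Gamma(1+z+w'+j\theta)\Gamma(1+z'+w+j\theta)\Gamma(1+z'+w'+j\theta).
\]
This is Parseval's identity for the expansions of two Morris weights in Jack polynomials, cf.\ \cite[Ch.~12]{F}. Consider the conditions
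\begin{enumerate}
\item[(C1)] $s$ is real, $s>-1$, and all $\gamma_j$ with $j\geq0$ are finite;
\item[(C2)] $(z+u)(z'+u)>0$ and $(w+u)(w'+u)>0$ for all $u\in\Zb+\theta\Zb_{\geq0}$.
\end{enumerate}
Together they make $P_N$ a strictly positive probability measure. Both hold if $z'=\bar z$ and $w'=\bar w$ are non-real and $s>-1$.

Our object of study is
\begin{equation}\label{D}
D(t)=\lim P_N(\lambda_1\leq m),\qquad N\to\infty,\quad \frac{\theta N}{m+\theta N}\to t\in(0,1).
\end{equation}
In terms of the boundary coordinates $\alpha_i^+=\lim\lambda_i/N$ of \cite{OO}, it is the probability that none of the points $\theta/(\theta+\alpha_i^+)$ lies in $(0,t)$. For $\theta=1$ it is the determinant of \cite{BD,L}. We do not assume that the limit exists: existence is part of Theorem~\ref{series}, and Theorem~\ref{dysonthm} holds for the upper and the lower limit.

Let $\mu'$ denote the transpose of a Young diagram $\mu$. For a box $(i,j)\in\mu$ and a second diagram $\nu$ put
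\begin{gather*}
\zeta(i,j)=j-1-\theta(i-1),\qquad h_{\mu\nu}(i,j)=\mu_i-j+\theta(\nu'_j-i),\\
(x)_\mu=\prod_{\square\in\mu}(x+\zeta),\qquad
n_{\mu\nu}(x)=\prod_{\square\in\mu}(x+h_{\mu\nu}+1)(x+h_{\mu\nu}+\theta),\qquad H_\mu=n_{\mu\mu}(0).
\end{gather*}
If $\mu$ has at most $N$ rows, a standard identity for Jack polynomials (see \cite[Ch.~12]{F}) gives
\begin{equation}\label{dim}
V\big|_{\lambda=\mu}\big/V\big|_{\lambda=0}=(\theta N)_\mu(d)_\mu/H_\mu.
\end{equation}
Hence the weight $W_N(\lambda)=P_N(\lambda)/P_N(0)$ satisfies
\begin{equation}\label{Wmu}
W_N(\mu)=\omega(\mu)\,\frac{(\theta N)_\mu(d)_\mu}{(w+d)_\mu(w'+d)_\mu},\qquad
\omega(\mu)=\frac{(-z)_\mu(-z')_\mu}{H_\mu}.
\end{equation}
For $w=0$ only such signatures contribute, and (\ref{dougall}) becomes the Gauss sum
\begin{equation}\label{gauss}
\sum_{\mu'_1\leq N}\frac{(-a)_\mu(-a')_\mu(\theta N)_\mu}{(b+d)_\mu H_\mu}=\prod_{j=0}^{N-1}R_{a,a'}(1+b+j\theta),\qquad
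R_{a,a'}(x)=\Gamma\br{x,\,x+a+a'}{x+a,\,x+a'},
\end{equation}
valid for $\re(a+a'+b)>-1$.

\section{Sums over pairs of Young diagrams}\label{pairs}
We introduce an auxiliary parameter $c$, which is zero everywhere except in Section~\ref{finite}. For an integer $k\geq0$ let
\begin{gather*}
\Delta_k=k(1+s)+\theta k(k-1),\qquad \sigma=1+s+(2k-1)\theta,\qquad a_1=k\theta,\\
a_2=1+c+(k-1)\theta,\quad a_3=1+z+w+(k-1)\theta,\quad a_4=1+z'+w+(k-1)\theta.
\end{gather*}
For diagrams $\mu,\nu$ with $\mu_1'\leq k$ define
\begin{equation}\label{B}
B^{(k)}_{\mu\nu}=\frac{\prod_{p=1}^4(a_p)_\mu(a_p-\sigma)_\nu}{H_\mu H_\nu\,n_{\mu\nu}(\sigma)\,n_{\nu\mu}(-\sigma)},
\end{equation}
and set $B^{(k)}_{\mu\nu}=0$ if $\mu_1'>k$. The series $\sum B^{(k)}_{\mu\nu}t^{|\mu|+|\nu|}$ is Nekrasov's $U(2)$ partition function with four flavors. Up to a power of $1-t$, it is a four-point Virasoro block with central charge $1-6(1-\theta)^2/\theta$ \cite{AFLT,AGT}. The proofs do not use this interpretation.

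We need the character identity \cite[Theorem~2.11]{NY}. With $\chi_\mu(q)=\sum_{\square\in\mu}q^{\zeta}$, it reads
\begin{equation}\label{char}
\sum_{\square\in\mu}q^{h_{\mu\nu}+\theta}+\sum_{\square\in\nu}q^{-h_{\nu\mu}-1}
=\chi_\mu(q)+q^{\theta-1}\chi_\nu(q^{-1})-(1-q^{-1})(1-q^\theta)\chi_\mu(q)\chi_\nu(q^{-1}).
\end{equation}
The next lemma is a quantitative form of the positivity of the energy functional of Nekrasov and Okounkov \cite{NO}.

\begin{lem}\label{bound}
Let $s$ be real. Suppose that all linear factors in the denominator of (\ref{B}) have modulus at least $\delta\in(0,1]$. Let $r$ be the total number of diagonal boxes of $\mu$ and $\nu$, and let $\Lambda=\sum_{(i,j)\in\mu\sqcup\nu}(1+|i-j|)^{-1}$. Then, uniformly in $k,\mu,\nu,\delta$,
\[
\ln\bigl|B^{(k)}_{\mu\nu}\bigr|\leq4\theta k^2\ln2+O\bigl(1+k+\Lambda+r\ln\delta^{-1}\bigr).
\]
\end{lem}
\begin{proof}
Put $\xi_0=\min(1,\theta^{-1})$ and $L(x)=\int_0^{\xi_0}(1-\cos x\xi)\,d\xi/\xi$. Then $\ln|x|=L(x)+L_0+O(1/|x|)$ for large real $|x|$, with a constant $L_0$. So if $x$ is real and $y-x$ is bounded,
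\begin{equation}\label{logL}
\ln\max(|y|,1)=L(x)+L_0+O\bigl((1+|x|)^{-1}\bigr).
\end{equation}

Write $\mu^+=\mu$, $\mu^-=\nu$, $\sigma_\pm=\pm\sigma/2$. A box of $\mu^a$ gives four factors in the numerator of (\ref{B}), each at bounded distance from
\[
x=\sigma_a+\zeta+\tfrac{1-\theta}2.
\]
For each $b=\pm$ it gives two factors in the denominator, at bounded distance from
\[
h=\sigma_a-\sigma_b+h_{\mu^a\mu^b}+\tfrac{1+\theta}2.
\]
The functions $x$ and $h$ are monotone along rows and columns, with steps at least $\min(1,\theta)$. Cut the diagrams into the row segments $j\geq i$ and the column segments $i>j$. There are at most $2r$ segments. A segment of $n$ boxes contributes $O(\ln(1+n))$ to the errors in (\ref{logL}), and it contains $O(1)$ factors of modulus less than one. The constants $L_0$ cancel, so
\[
\ln|B^{(k)}_{\mu\nu}|\leq4\sum L(x)-2\sum L(h)+O(\Lambda+r\ln\delta^{-1}).
\]

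Let $U(\xi)=\sum e^{i\xi x}$ and $\varkappa(\xi)=4\sin\frac\xi2\sin\frac{\theta\xi}2$. Take $q=e^{i\xi}$ in (\ref{char}) for the pair $(\mu^a,\mu^b)$, multiply by $q^{\sigma_a-\sigma_b+(1-\theta)/2}$ and sum over $a,b$. This gives
\[
2\sum\cos h\xi=4\cos\tfrac{\sigma\xi}2\,\re U-\varkappa|U|^2.
\]
Since $\varkappa>0$ on $(0,\xi_0]$, we may complete the square:
\[
4\sum L(x)-2\sum L(h)=\int_0^{\xi_0}\Bigl(-8\sin^2\tfrac{\sigma\xi}4\,\re U-\varkappa|U|^2\Bigr)\frac{d\xi}\xi
\leq\int_0^{\xi_0}\frac{16\sin^4\frac{\sigma\xi}4}{\varkappa(\xi)}\,\frac{d\xi}{\xi}.
\]
Now $\varkappa^{-1}=(\theta\xi^2)^{-1}+O(1)$ and $\int_0^\infty u^{-3}\sin^4u\,du=\ln2$. The last integral is therefore at most $\theta^{-1}\sigma^2\ln2+O(\ln(2+|\sigma|))$, and $\sigma=2k\theta+O(1)$.
\end{proof}

\section{Gap probability for finite $N$}\label{finite}
In this section $N$ is fixed, $\theta>0$, and the other parameters are complex. They range over the set
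\[
\mathcal D=\bigl\{\re c>-1,\quad \re(s-c)>-1,\quad s+j\theta\notin\Zb\ \text{ for }-1\leq j\leq2N\bigr\}.
\]
It is connected, being a convex set with a subset of real codimension two removed. By Stirling's formula, the sums below converge locally uniformly, also for $\theta$ slightly off the real axis. They are therefore analytic in all parameters.

\subsection{Lattice sums}
Given monic cubic polynomials $\varphi_\pm$, put
\[
A_i^\pm(y)=\varphi_\pm(y_i)\prod_{j\neq i}\frac{y_i-y_j\pm\theta}{y_i-y_j},\qquad i=1,\dots,N.
\]
By a \emph{cone} we mean the set of points $y_i=u+\nu_i+\theta(n-i)$ with $\varphi_-(u)=0$, or the set of points $y_i=u-\nu_i-\theta(n-i)$ with $\varphi_+(u)=0$. Here $1\leq i\leq n$, and $\nu$ runs over the diagrams with at most $n$ rows. On a product of cones of total dimension $N$, consider a weight $W$ such that
\begin{equation}\label{step}
\frac{W(y+e_i)}{W(y)}=\frac{A_i^+(y)}{A_i^-(y+e_i)}=\frac{\varphi_+(y_i)}{\varphi_-(y_i+1)}\prod_{j\neq i}g(y_i-y_j),
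\end{equation}
and write $\langle p\rangle=\sum_yW(y)p(y)$.

The following lemma is a discrete analog of Aomoto's reduction \cite{aomoto}. It uses the summation by parts which underlies the discrete loop equations \cite{BGG}.

\begin{lem}\label{rank}
For any $N+2$ symmetric polynomials $p_j$ there is a non-trivial relation $\sum_jr_j\langle p_j\rangle=0$, valid for generic parameters when $W$ decays like a sufficiently high power. The $r_j$ are rational in $\theta$ and in the coefficients of $\varphi_\pm$, $p_j$. They do not depend on the choice of cones.
\end{lem}
\begin{proof}
The coefficient $A_i^\pm(y)$ vanishes whenever the step $y\mapsto y\pm e_i$ leaves the summation domain. Hence (\ref{step}) shows that $\langle\,\cdot\,\rangle$ annihilates
\begin{equation}\label{loop}
\sum_i\bigl(A_i^-(y)\,y_i^n-A_i^+(y)(y_i+1)^n\bigr)\,p(y_1,\dots,\widehat{y_i},\dots,y_N)
\end{equation}
for all $n\geq0$ and all homogeneous symmetric $p$. This expression is symmetric and has at most simple poles on the diagonals, so it is a polynomial. Its degree is at most $n+2+\deg p$. Its component of that degree is $\epsilon\sum_iy_i^{n+2}p$ plus terms independent of $\varphi_\pm$, where $\epsilon$ is the coefficient of $y^2$ in $\varphi_--\varphi_+$.

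For a partition $\kappa$ with $\kappa_1\geq2$, take $n=\kappa_1-2$ and let $p$ be the monomial symmetric function $m_{(\kappa_2,\kappa_3,\dots)}$. Then $\sum_iy_i^{n+2}p$ is a non-zero multiple of $m_\kappa$. For generic $\epsilon$ we can therefore eliminate all these $m_\kappa$, degree by degree. Modulo (\ref{loop}), the symmetric polynomials are spanned by the $N+1$ remaining monomials $m_{(1^j)}$, $0\leq j\leq N$.
\end{proof}

\subsection{Two difference equations}
For complex $M$ define
\[
S(M)=\sum_{\lambda_1\leq M-d}V(\ell)\prod_{i=1}^N\rho(\ell_i)\,\frac{\Gamma(M+c-\ell_i)}{\Gamma(M-\ell_i)},
\]
where $\lambda_1\geq\dots\geq\lambda_N$ run over $M-d+\Zb$. If $c=0$ and $m\in\Zb$, then $S(m+d)=Z_NP_N(\lambda_1\leq m)$. Define also
\[
T(M)=\sum_{\lambda_N\geq M+c}V(\ell)\prod_{i=1}^N\rho(\ell_i)\,\frac{\Gamma(\ell_i+1-M)}{\Gamma(\ell_i+1-M-c)},
\]
where now $\lambda_i\in M+c+\Zb$. By reflection,
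\begin{equation}\label{refl}
T(M;z,z',w,w')=S(d-c-M;w,w',z,z').
\end{equation}

Next, write $\Gamma_N(x)=\prod_{j=0}^{N-1}\Gamma(x-j\theta)$. For $0\leq k\leq N$ put
\[
\Psi_k(M)=\Pi(M)\prod_{j=0}^{k-1}\frac{\Gamma(M+c+w-s-j\theta)}{\Gamma(M+c+w+1+j\theta)}
\sum_{\mu_1'\leq k,\ \nu_1'\leq N-k}B^{(k)}_{\mu\nu}\,\tau_{\mu\nu},
\]
where
\begin{gather*}
\Pi(M)=\Gamma_N\br{M+c-z,\,M+c-z'}{M+w',\,M+c+w-s},\qquad
\tau_{\mu\nu}=\frac{(X)_\mu(X-\sigma)_\nu}{(Y)_\mu(Y-\sigma)_\nu},\\
X=\sigma+\theta(N-k),\qquad Y=M+c+w+1+\theta(k-1).
\end{gather*}
Let $m_0=|z|+|z'|+|w|+|w'|+|c|$. By a \emph{difference operator} we mean a non-zero combination of integer shifts of $M$ whose coefficients are polynomials in $M,z,z',w,w',c,\theta$.

\begin{lem}\label{eqs}
\begin{enumerate}
\item The series $\Psi_k(M)$ converges for $\re M>d+m_0$, and $\Psi_k(M)\sim M^{Nc-\Delta_k}$ as $M\to+\infty$.
\item The function $T(M)$ equals $\Psi_N(M)$ times a $1$-periodic function.
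\item There are difference operators $\mathcal L_1,\mathcal L_2$ of order at most $N+1$ such that $\mathcal L_1S=\mathcal L_1T=0$ and $\mathcal L_2\Psi_k=0$ for all $k$. The coefficients of $\mathcal L_2$ are polynomials in $M-z$, $M-z'$, $M+w$, $M+w'$, $c$, $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We claim that $B^{(k)}_{\mu\nu}\tau_{\mu\nu}$ satisfies (\ref{step}) for
\begin{equation}\label{phiB}
\begin{aligned}
\varphi_+(y)&=(y+1+c)(y+1+z+w)(y+1+z'+w),\\
\varphi_-(y)&=y(y+s+d)(y+M+c+w),
\end{aligned}
\end{equation}
on the product of the cones
\[
p_i=\mu_i+\theta(k-i),\qquad q_j=-s-d+\nu_j+\theta(N-k-j).
\]
Add a box of content $\zeta$ to row $i$ of $\mu$. The right side of (\ref{char}) increases by
\[
q^\zeta\Bigl(q^{\theta(N-k)}+(1-q^\theta)\sum_{j=1}^{N-k}q^{\theta(j-1)-\nu_j}\Bigr).
\]
The product $n_{\mu\nu}(\sigma)n_{\nu\mu}(-\sigma)$ equals $\prod(\sigma+e)(\sigma+e+1-\theta)$, taken over the exponents $e$ on the left of (\ref{char}). So it is multiplied by
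\[
(X+\zeta)(p_i+1+s+d)\prod_jg(p_i-q_j)^{-1}.
\]
By (\ref{dim}), $(k\theta)_\mu/H_\mu$ is multiplied by $(p_i+1)^{-1}\prod_{j\neq i}g(p_i-p_j)$. The remaining Pochhammer symbols give $(X+\zeta)\varphi_+(p_i)/(p_i+1+M+c+w)$, which proves (\ref{step}).

Adding a box to row $j$ of $\nu$ multiplies $n_{\mu\nu}(\sigma)n_{\nu\mu}(-\sigma)$ by $(a_1-\sigma+\zeta)(q_j+1)\prod_ig(q_j-p_i)^{-1}$. Since $X-\sigma=\theta(N-k)$, the same argument applies.

It follows from (\ref{step}) that the terms are $O\bigl(\prod_i(1+|y_i|)^{d-2-\re(M+w')}\bigr)$, so the series converges. All terms except the first, which equals one, decrease in modulus to zero as $M\to+\infty$. Stirling's formula for the prefactor gives the asymptotics.

(2) Put
\[
F\br{x_1,x_2,x_3}{b_1,b_2}=\sum_{\nu_1'\leq N}\frac{(x_1)_\nu(x_2)_\nu(x_3)_\nu(\theta N)_\nu}{(b_1)_\nu(b_2)_\nu H_\nu},\qquad e=b_1+b_2-x_1-x_2-x_3.
\]
This series obeys the Thomae relation
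\begin{equation}\label{thomae}
F\br{x_1,x_2,x_3}{b_1,b_2}=\Gamma_N\br{b_2,\,e}{b_2-x_3,\,e+x_3}F\br{b_1-x_1,b_1-x_2,x_3}{b_1,\,e+x_3}.
\end{equation}
Indeed, by Kadell's integral \cite{kadell}, the left side is the mean of the Jack hypergeometric function ${}_2F_1(x_1,x_2;b_1;u)$ with respect to the weight
\[
\prod_iu_i^{x_3-d}(1-u_i)^{b_2-x_3-d}\prod_{i<j}|u_i-u_j|^{2\theta},\qquad u\in(0,1)^N.
\]
The total mass of this weight is $\mathrm{const}\cdot\Gamma_N(x_3)\Gamma_N(b_2-x_3)/\Gamma_N(b_2)$. Now apply Euler's transformation \cite{yan}, \cite[Ch.~13]{F},
\[
{}_2F_1(x_1,x_2;b_1;u)=\prod_i(1-u_i)^{b_1-x_1-x_2}\,{}_2F_1(b_1-x_1,b_1-x_2;b_1;u),
\]
and integrate termwise again. This proves (\ref{thomae}) when all terms are positive. The general case follows by analyticity.

By (\ref{dim}), $T(M)$ equals a periodic function times $\Gamma_N(x_1)\Gamma_N(x_2)/\bigl(\Gamma_N(b_1)\Gamma_N(b_2)\bigr)$ times the left side of (\ref{thomae}), where
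\begin{gather*}
x_1=M+c-z,\qquad x_2=M+c-z',\qquad x_3=c+d,\\
b_1=M+c+w+d,\qquad b_2=M+c+w'+d.
\end{gather*}
The series on the right of (\ref{thomae}) then has upper parameters $z+w+d$, $z'+w+d$, $c+d$ and lower parameters $b_1$, $s+2d$. It is the lattice sum (\ref{phiB}) with $k=N$. Since $b_2-x_3=M+w'$, the prefactors agree with those of $\Psi_N$.

(3) The functions $S(M-j)$, $0\leq j\leq N+1$, arise from one lattice sum, with
\begin{align*}
\varphi_+(y)&=(y+1-z-d)(y+1-z'-d)(y+1-M),\\
\varphi_-(y)&=(y+w)(y+w')(y-M-c+N+1),
\end{align*}
by inserting the symmetric polynomials
\[
\prod_i\Gamma\br{M-j+c-y_i,\ M-y_i}{M-N-1+c-y_i,\ M-j-y_i}.
\]
The same insertions produce $T(M-j)$ from the sum over the cone based at $M+c-N-1$. Lemma~\ref{rank} gives $\mathcal L_1$ for generic parameters with large $\re(s-c)$. The equations extend by analyticity.

The terms of $\Psi_k$ depend on $M$ only through
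\[
\frac{\Gamma_N(M+c-z)\Gamma_N(M+c-z')}{\Gamma_N(M+w')}\prod_i\frac1{\Gamma(y_i+1+M+c+w)}.
\]
The shift $M\mapsto M-j$ multiplies this by a symmetric polynomial in $y$, with rational coefficients independent of $k$. Lemma~\ref{rank} applied to (\ref{phiB}) gives $\mathcal L_2$, first for large $\re M$ and then by analyticity.
\end{proof}

\subsection{Connection coefficients}
Write $[x]=\sin\pi x$ and $\binom kp_\theta=\prod_{j=1}^p[(k-p+j)\theta]/[j\theta]$. The latter is a Laurent polynomial in $e^{i\pi\theta}$, of modulus at most $\binom kp$. Set
\begin{multline}\label{Omega}
\Omega_k=\frac{(-\pi^{-2})^k}{\prod_{j=0}^{k-1}[s+(k-1+j)\theta]}\sum_{p=0}^k\binom kp_\theta\,
\prod_{j=0}^{p-1}[w+j\theta][w'+j\theta][c+(k-1-j)\theta]\\
\times\prod_{j=0}^{k-p-1}[z+j\theta][z'+j\theta][s-c+(k-1-j)\theta],
\end{multline}
\[
J_k=\prod_{j=0}^{k-1}\Gamma\br{1+s-c+j\theta,\,1+c+j\theta,\,\theta+j\theta}{2+s+(k-1+j)\theta,\,\theta},\qquad
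K_k=\Omega_kJ_k\,Z_{N-k}(z+k\theta,z'+k\theta,w,w').
\]
Each $K_k$ is analytic on $\mathcal D$. It is not identically zero, as one sees by taking $w=0$.

The purpose of the parameter $c$ is to let every exponent $\Delta_k$ be dominant somewhere. Let $\mathcal D_k\subset\mathcal D$ be the non-empty open subset on which
\[
\theta<\frac1{2N},\qquad -2k\theta<1+\re s<-2(k-1)\theta.
\]
Since $\Delta_{j+1}-\Delta_j=1+s+2j\theta$, on $\mathcal D_k$ we have $\re\Delta_j>\re\Delta_k$ for all $j\neq k$.

\begin{lem}\label{window}
On $\mathcal D_k$ one has $M^{\Delta_k-Nc}S(M)\to K_k$ as $M\to+\infty$ along $d+\Zb$.
\end{lem}
\begin{proof}
Call the $k$ particles with the largest $|\ell_i|$ far, and the others near. On the lattice,
\[
f(x)=O(x^{2\theta}),\qquad \rho(\ell)=O\bigl((1+|\ell|)^{-\re s-2d}\bigr),\qquad
\frac{\Gamma(M+c-\ell)}{\Gamma(M-\ell)}=O\bigl((M-\ell)^{\re c}\bigr).
\]
Bound the distance between a far particle $\ell$ and a near one by $2|\ell|$, and put $u=\ell/M$. Up to a constant, the terms of $M^{\Delta_k-Nc}S(M)$ are then bounded by a product of one-particle factors:
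\begin{align*}
&(1+|\ell|)^{-2-\re s-2k\theta}(1-u)^{\re c}&&\text{(near)},\\
&M^{-1}\bigl(M^{-1}+|u|\bigr)^{-2-\re s-2(k-1)\theta}(1+|u|)^{2(k-1)\theta}(1-u)^{\re c}&&\text{(far)}.
\end{align*}
On $\mathcal D_k$ both factors have bounded sums over $\ell\leq M-1$. The configurations in which a near particle has $|\ell|>R$, or a far one has $|u|<1/R$, $1-u<1/R$ or $u<-R$, contribute $o(1)$ when first $M\to\infty$ and then $R\to\infty$.

In the remaining configurations, the far particles are the last $p$ and the first $k-p$, for some $p$. By the reflection formula and Stirling's formula,
\begin{align*}
\rho(\ell_{1+j})&\sim\pi^{-2}[z+j\theta][z'+j\theta]\,\ell_{1+j}^{-s-2d},&&0\leq j<k-p,\\
\rho(\ell_{N-j})&\sim\pi^{-2}[w+j\theta][w'+j\theta]\,|\ell_{N-j}|^{-s-2d},&&0\leq j<p.
\end{align*}
The sum over the near particles tends to $Z_{N-k}$ with $z,z'$ increased by $(k-p)\theta$ and $w,w'$ increased by $p\theta$. By (\ref{dougall}), this does not depend on $p$.

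The sum over the far particles is a Riemann sum. In the variables $y=1/u$ it tends to the above sine factors times $J(p,0,k-p)$. Here $J(p,n,q)$ is the integral of
\[
\prod_{i=1}^k|y_i|^{s-c}|1-y_i|^c\prod_{i<j}|y_i-y_j|^{2\theta}
\]
over the ordered configurations with $p,n,q$ points in $(-\infty,0)$, $(0,1)$, $(1,\infty)$, respectively. These integrals converge on $\mathcal D_k$, and $J(0,k,0)=J_k$ by Selberg's formula.

The others are found by the contour argument of Dotsenko and Fateev \cite{DF}. Fix $k-1=p+n+q$ points. The integrals of $y^{s-c}(y-1)^c\prod_j(y-y_j)^{2\theta}$ over $\Rb\pm i0$ vanish. Integrating over the fixed points, we obtain
\begin{multline*}
e^{\pm i\pi\theta q}[(q+1)\theta]\,J(p,n,q+1)+e^{\pm i\pi(c+\theta(2q+n))}[(n+1)\theta]\,J(p,n+1,q)\\
+e^{\pm i\pi(s+\theta(2q+2n+p))}[(p+1)\theta]\,J(p+1,n,q)=0.
\end{multline*}
The three terms, stripped of their exponential factors, are thus in the ratio
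\[
[s-c+(k-1-q)\theta]\ :\ -[s+(k-1+n)\theta]\ :\ [c+(k-1-p)\theta].
\]
Moving the points out of $(0,1)$ one at a time and summing over $p$ gives $\Omega_kJ_k$.
\end{proof}

\begin{prop}\label{conn}
On $\mathcal D$, for all integers $m>m_0$,
\begin{equation}\label{connf}
S(m+d)=\sum_{k=0}^NK_k\,\Psi_k(m+d).
\end{equation}
\end{prop}
\begin{proof}
We first show that a difference operator annihilating $S$ has order at least $N+1$. Write it as $\mathcal L=\sum_{j\leq n}r_j(M)\nabla^j$, where $\nabla$ is the backward difference. Let $e=\max_j(\deg_Mr_j-j)$, and let $\hat r_j$ be the coefficient of $M^{e+j}$ in $r_j$. The indicial polynomial
\[
I(x)=\sum_j\hat r_j\,x(x-1)\cdots(x-j+1)
\]
is not identically zero and has degree at most $n$.

Multiply $\mathcal LS=0$ by $\phi(M/R)$, where $\phi\in C_c^\infty(0,\infty)$, and sum by parts over $M\in d+\Zb$. As $R\to\infty$, Lemma~\ref{window} gives
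\[
K_k\,I(Nc-\Delta_k)\int_0^\infty u^{Nc-\Delta_k+e}\phi(u)\,du=0\qquad\text{on }\mathcal D_k.
\]
So the polynomial $I(Nc-\Delta_k)$ in the parameters vanishes identically for each $k$. Thus $I$ has $N+1$ distinct roots, and $n\geq N+1$.

By (\ref{refl}), the same bound holds for operators annihilating $T$. Lemma~\ref{eqs} shows that both $\mathcal L_1$ and $\mathcal L_2$ annihilate $T$. They are therefore proportional, of order exactly $N+1$, and $\mathcal L_2S=0$.

The first and last coefficients of $\mathcal L_2$ have the form described in Lemma~\ref{eqs}(3). For a dense set of parameters they consequently have no zeros on $d+\Zb$. The $N+2$ sequences $S(m+d)$, $\Psi_k(m+d)$, $m>m_0$, are then linearly dependent. By continuity of minors, they are dependent throughout $\mathcal D$.

The $\Psi_k$ are independent, because the $\Delta_k$ are distinct on $\mathcal D$. Hence (\ref{connf}) holds with some coefficients, which are analytic on $\mathcal D$ by Cramer's rule. On $\mathcal D_k$ the function $\Psi_k$ dominates all the others, so its coefficient is $K_k$ by Lemma~\ref{window}. As $\mathcal D$ is connected, this holds everywhere.
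\end{proof}

\section{Series representation of $D(t)$}\label{ser}
From now on $c=0$. We impose the non-resonance condition
\begin{enumerate}
\item[(C3)] there is $K>0$ such that $\operatorname{dist}(s+j\theta,\Zb)\geq(3+j)^{-K}$ for all integers $j\geq-1$.
\end{enumerate}
For every $\theta>0$ it holds for almost all $s$. If $\theta$ is rational with denominator $q$, it just means that $qs\notin\Zb$.

\begin{thm}\label{series}
Let $\theta>0$ and assume (C1), (C3). Then the limit (\ref{D}) exists for every $t\in(0,1)$, and
\begin{equation}\label{main}
D(t)=(1-t)^{\frac{(z+w')(z'+w')}\theta}\sum_{k=0}^\infty\sum_{\mu,\nu}\Omega_k\,C_k\,B^{(k)}_{\mu\nu}\,t^{\Delta_k+|\mu|+|\nu|},
\end{equation}
where $B^{(k)}_{\mu\nu}$ and $\Omega_k$ are given by (\ref{B}) and (\ref{Omega}) with $c=0$, and
\[
C_k=\prod_{j=0}^{k-1}\gamma_j\,\Gamma\br{1+j\theta,\ \theta+j\theta}{1+s+(k+j)\theta,\ 2+s+(k-1+j)\theta}.
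\]
The series converges absolutely. In particular, $D$ is real analytic on $(0,1)$.
\end{thm}
\begin{proof}
Divide (\ref{connf}) by (\ref{dougall}). With $M=m+d$, the result is
\begin{equation}\label{PN}
P_N(\lambda_1\leq m)=\Pi(M)\sum_{k=0}^N\ \sum_{\mu_1'\leq k,\ \nu_1'\leq N-k}\Omega_kC_kB^{(k)}_{\mu\nu}\,\upsilon_k\,\tau_{\mu\nu},
\end{equation}
\[
\upsilon_k=\prod_{j=0}^{k-1}\Gamma\br{\theta N+1+s+j\theta,\ M+w-s-j\theta}{\theta N-j\theta,\ M+w+1+j\theta}.
\]
In the limit (\ref{D}) we have $\upsilon_k\to t^{\Delta_k}$ and $\tau_{\mu\nu}\to t^{|\mu|+|\nu|}$. Also
\[
\Pi(M)=\prod_{j=0}^{N-1}\Bigl(1-\frac{(z+w')(z'+w')}{M-j\theta}+O(N^{-2})\Bigr)\longrightarrow(1-t)^{(z+w')(z'+w')/\theta}.
\]
It remains to find a summable majorant for the terms of (\ref{PN}). Put
\[
A=A_N(k,\mu,\nu)=k^2+\sum_{(i,j)\in\mu\sqcup\nu}\min(1,N/j).
\]

We have $Y-X=m+O(1)$, and $m$ is comparable to $N$. The box $(i,j)$ therefore contributes to $\tau_{\mu\nu}$ a factor $v/(v+m+O(1))$ with $0<v\leq j+O(N)$. Further, with $\psi=\Gamma'/\Gamma$,
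\[
\ln|\upsilon_k|=\sum_{j=0}^{k-1}\int_{-j\theta}^{1+s+j\theta}\bigl(\psi(\theta N+u)-\re\psi(M+w-s+u)\bigr)\,du.
\]
For large $N$ the integrand is bounded above by a negative constant. Hence
\begin{equation}\label{gain}
|\upsilon_k\tau_{\mu\nu}|\leq e^{-2\varepsilon A}
\end{equation}
for some $\varepsilon>0$ and all large $N$.

Stirling's formula gives
\[
\ln|C_k|=\theta k^2\Bigl(6\int_0^1x\ln x\,dx-2\int_1^2x\ln x\,dx\Bigr)+O(k\ln(2+k))=-4\theta k^2\ln2+O(k\ln(2+k)).
\]
This cancels the leading term in Lemma~\ref{bound}. By (C3), $\ln|\Omega_k|\leq O(k\ln(2+k))$.

Every factor of $n_{\mu\nu}(\sigma)n_{\nu\mu}(-\sigma)$ is congruent modulo $\Zb$ to $\pm(s+j\theta)$ with $-1\leq j\leq2k+\nu_1'$. Since $\nu_1'\leq A$, we can take $\ln\delta^{-1}=O(\ln(2+A))$ in Lemma~\ref{bound}. Both diagrams have at most $N$ rows, so $r=O(\sqrt A)$. Separating the boxes with $|i-j|\leq R$, we find
\[
\Lambda\leq(2R+1)r+2A/R\qquad\text{for }N\geq R.
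\]
Choosing $R$ large, we get $\ln|\Omega_kC_kB^{(k)}_{\mu\nu}|\leq\varepsilon A+O(1)$.

The quantity $A_N$ increases with $N$. So by (\ref{gain}), for large $N_0$ and all $N\geq N_0$ the terms of (\ref{PN}) are $O(e^{-\varepsilon A_{N_0}})$. Finally,
\[
\sum_{k,\mu,\nu}e^{-\varepsilon A_{N_0}}=\sum_{k\geq0}e^{-\varepsilon k^2}\prod_{n\geq1}\Bigl(1-e^{-\varepsilon\sum_{j\leq n}\min(1,N_0/j)}\Bigr)^{-2},
\]
which is finite when $\varepsilon N_0>1$. The theorem follows by dominated convergence.
\end{proof}

\section{Asymptotics of $D(t)$ as $t\to1$}\label{asy}
We will show that for $m\ll N$ the positive and negative parts of $\lambda$ decouple, and that each part is described by a Gauss sum. The necessary tail estimates also come from (\ref{gauss}).

\begin{lem}\label{tail}
Let $b>-1$ and $a+a'+b>-1$, and suppose that $(-a)_\mu(-a')_\mu\geq0$ for all $\mu$. Normalize the terms of (\ref{gauss}) to a probability measure. There is $\delta>0$ such that, uniformly in $N\geq1$ and $L\geq1$, the inequalities
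\[
|\mu|\leq(\theta N+1)L,\qquad \theta(N-\mu_1')+1\geq\theta NL^{-\theta}
\]
hold with probability $1-O(L^{-\delta})$.
\end{lem}
\begin{proof}
For a box $(i,j)$ let $u=\theta(N-i)+j\geq1$, and put $\Xi=\sum_{\square\in\mu}u^{-1}$. For small $\varepsilon>0$, the mean of $\prod_\square\frac{u+b}{u+b-\varepsilon}$ is the ratio of the sums (\ref{gauss}) with parameters $b-\varepsilon$ and $b$. It is bounded in $N$, because
\begin{equation}\label{Ras}
R_{a,a'}(x)=1+aa'/x+O(x^{-2}).
\end{equation}
Hence $e^{\delta\Xi}$ has bounded mean for $\delta=\varepsilon/(1+|b|)$, and $\Xi\leq\ln L$ with probability $1-O(L^{-\delta})$. Summing along the rows and along the first column, respectively, gives
\[
\Xi\geq\ln\Bigl(1+\frac{|\mu|}{\theta N+1}\Bigr),\qquad \Xi\geq\frac1\theta\ln\frac{\theta N+1}{\theta(N-\mu_1')+1}.\qedhere
\]
\end{proof}

\begin{thm}\label{dysonthm}
Let $\theta>0$. Assume (C1), (C2), $|z+z'|<1$ and $w+w'>-1$. There is $\varepsilon>0$ such that, uniformly in $m\geq1$ as $m/N\to0$,
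\begin{multline}\label{unif}
P_N(\lambda_1\leq m)=\Bigl(1+O\bigl((m/N)^\varepsilon\bigr)\Bigr)\prod_{j=1}^mR_{-z/\theta,-z'/\theta}(j/\theta)\\
\times\prod_{j=0}^{N-1}\frac{R_{z,z'}(1+j\theta)}{R_{z,z'}(1+w+j\theta)\,R_{z,z'}(1+w'+j\theta)}.
\end{multline}
Consequently, with $C$ given by (\ref{C}),
\begin{equation}\label{Das}
D(t)=C\,(1-t)^{zz'/\theta}\Bigl(1+O\bigl((1-t)^\varepsilon\bigr)\Bigr)\qquad\text{as }t\to1.
\end{equation}
\end{thm}

The shift $(z,z',w,w')\mapsto(z+1,z'+1,w-1,w'-1)$ translates $\lambda$ by one and leaves $D$ unchanged. For $s\geq0$, the theorem thus covers all parameters satisfying (C2) for which $z+z'$ is not an odd integer.

\begin{proof}
\emph{Step 1: two Gauss sums.} Transposition turns $\omega(\mu)$ into the same weight with parameters $-z/\theta$, $-z'/\theta$ and Jack parameter $1/\theta$. Apply (\ref{gauss}) for this Jack parameter, with $m$ rows and $b=\theta^{-1}-1$. Since $z+z'<1$, we get
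\begin{equation}\label{Zplus}
Z^+:=\sum_{\mu_1\leq m}\omega(\mu)=\prod_{j=1}^mR_{-z/\theta,-z'/\theta}(j/\theta).
\end{equation}
Since $z+z'>-1$, the weights
\[
\omega^-(\nu)=\frac{(-w)_\nu(-w')_\nu(\theta N)_\nu}{(z+z'+d)_\nu H_\nu},\qquad \nu_1'\leq N,
\]
are positive. Their sum is $Z^-=\prod_{j=0}^{N-1}R_{w,w'}(1+z+z'+j\theta)$. Let $Q^\pm$ be the two resulting probability measures. Lemma~\ref{tail} applies to $Q^-$, and to $Q^+$ after transposition.

We have $V|_{\lambda=0}=\prod_{j=0}^{N-1}\Gamma(1+j\theta)\Gamma(\theta+j\theta)/\Gamma(\theta)$. Together with (\ref{dougall}), this shows that the two products in (\ref{unif}) multiply to $P_N(0)Z^+Z^-$. Writing $x=m/N$, we must therefore prove that
\begin{equation}\label{goal}
\sum_{\lambda_1\leq m}W_N(\lambda)=Z^+Z^-\bigl(1+O(x^\varepsilon)\bigr).
\end{equation}

\emph{Step 2: factorization.} Write $\lambda=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)$, and let $u=\theta(N-i)+j$ for a box $(i,j)$ of $\mu$ or $\nu$. By (\ref{Wmu}) and its reflection,
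\[
W_N(\lambda)=\omega(\mu)\,\omega^-(\nu)\,F^+(\mu)\,F^-(\nu)\,F^0(\mu,\nu),
\]
where
\begin{gather*}
F^+=\prod_{\square\in\mu}\frac{u(u+\theta-1)}{(u+w)(u+w')},\qquad
F^-=\prod_{\square\in\nu}\frac{u(u+z+z')}{(u+z)(u+z')},\\
F^0=\prod_{i\leq\mu_1'}\prod_{j\leq\nu_1'}\frac{f(y_{ij}+\mu_i+\nu_j)f(y_{ij})}{f(y_{ij}+\mu_i)f(y_{ij}+\nu_j)},\qquad y_{ij}=\theta(N+1-i-j).
\end{gather*}
Condition (C2) gives $zz'>0$, so $0<F^-\leq1$. By (\ref{g}), the second difference of $\ln f$ at $y\geq\theta$ is negative and $O(y^{-2})$. Hence
\begin{equation}\label{cross}
0\leq-\ln F^0=O\Bigl(\frac{|\mu||\nu|}{(N+1-\mu_1'-\nu_1')^2}\Bigr).
\end{equation}

\emph{Step 3: lower bound.} Apply Lemma~\ref{tail} with $L=x^{-\eta}$, $\eta=1/(4+4\theta)$. Outside a set of $Q^+\otimes Q^-$-measure $O(x^{\delta\eta})$, and for small $x$,
\[
|\mu|=O(Nx^{1-\eta}),\qquad|\nu|=O(Nx^{-\eta}),\qquad N-\mu_1'-\nu_1'\geq\tfrac12Nx^{\theta\eta}.
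\]
Such a pair defines a signature. As $N^{-1}\leq x$, it satisfies
\[
\ln F^+=O(x^{1-\eta}),\qquad \ln F^-=O(x^{1-\eta-2\theta\eta}),\qquad \ln F^0=O(x^{1/2}).
\]
All weights are positive, so the lower bound in (\ref{goal}) follows.

\emph{Step 4: upper bound.} Extend $F^+$ by zero to diagrams with more than $N$ rows. Since $F^-F^0\leq1$, the left side of (\ref{goal}) is at most $Z^+Z^-\,\mathbb E_{Q^+}F^+$. By Step~3 and H\"older's inequality, it suffices to bound $\mathbb E_{Q^+}(F^+)^p$ uniformly for some $p>1$.

Let $F_b=\prod_{\square\in\mu}\frac{u+\theta-1}{u+b}$. Since $ww'>0$ and $w+w'>-1$, we have $F^+\leq F_{w+w'}$. If $w+w'\geq\theta-1$, this is at most one and we are done. Otherwise put
\[
b=\theta-1-p(\theta-1-w-w'),
\]
with $p$ so close to one that $b>-1$ and $z+z'+b>-1$. Bernoulli's inequality gives $(F^+)^p\leq F_b$.

Let $Q$ be the probability measure proportional to $\omega$ on the diagrams with at most $N$ rows. It is the $zw$-measure with $(w,w')$ replaced by $(0,\theta-1)$. Its logarithm is a sum of functions of single rows and of concave functions of differences of rows. So $Q$ satisfies the FKG lattice condition, and increasing functions are positively correlated under $Q$ \cite{FKG}. (To reduce to a finite lattice, bound $\mu_1$ and then remove the bound.) The function $F_b$ is increasing, while the event $\mu_1\leq m$ is decreasing. Therefore
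\[
\mathbb E_{Q^+}(F^+)^p\leq\mathbb E_Q\bigl(F_b\mid\mu_1\leq m\bigr)\leq\mathbb E_QF_b=\prod_{j=0}^{N-1}\frac{R_{z,z'}(1+b+j\theta)}{R_{z,z'}(\theta+j\theta)}.
\]
This is bounded by (\ref{Ras}), which proves (\ref{unif}).

\emph{Step 5: the constant.} By (\ref{A2}) and (\ref{A3}), as $m,N\to\infty$ the two products in (\ref{unif}) are asymptotic to
\[
E_{-z,-z'}(1)\,m^{zz'/\theta}\qquad\text{and}\qquad\frac{E_{z,z'}(1)}{E_{z,z'}(1+w)E_{z,z'}(1+w')}\,(\theta N)^{-zz'/\theta}.
\]
The product of the two constants is (\ref{C}). Since $m/(\theta N)\to(1-t)/t$, we obtain (\ref{Das}).
\end{proof}

\section{Special cases and the Whittaker limit}\label{spec}
\begin{eg}
The Cauchy identity $\sum_\nu(a)_\nu(b)_\nu t^{|\nu|}/H_\nu=(1-t)^{-ab/\theta}$ shows that the part $k=0$ of (\ref{main}) equals one. Thus $1-D(t)\sim\kappa\,t^{1+s}$ as $t\to0$, where
\[
\kappa=\frac{\sin\pi z\sin\pi z'}{\pi^2}\,\Gamma\br{\theta,\,1+z+w,\,1+z+w',\,1+z'+w,\,1+z'+w'}{1+s+\theta,\ 2+s}.
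\]
For $\theta=1$ this is the boundary condition for Painlev\'e~VI used in \cite{L}. In that case only $p=0$ contributes to (\ref{Omega}), so $\Omega_k=(-\pi^{-2}\sin\pi z\sin\pi z')^k$ and (\ref{main}) is a Fourier series of the type found in \cite{GIL}. For general $\theta$, the terms $p>0$ account for particles escaping to $-\infty$.
\end{eg}

\begin{eg}
Let $z=-\theta$, $w=0$, $z'<0$ and $s>-1$. By (\ref{Wmu}) the signature has a single non-zero row, and
\[
D(t)=\frac{\Gamma(1+w'-\theta)}{\Gamma(1+s)\Gamma(-z')}\int_t^1x^s(1-x)^{-z'-1}dx.
\]
The behavior at $t=0$ agrees with the above value of $\kappa$. At $t=1$ the exponent is $-z'=zz'/\theta$, and the constant is $\Gamma(1+w'-\theta)/\bigl(\Gamma(1+s)\Gamma(1-z')\bigr)$. By (\ref{A1}), this is the value of (\ref{C}).
\end{eg}

The Whittaker kernel is related to the infinite symmetric group in the same way as the hypergeometric kernel is to $U(\infty)$. Its Jack deformation comes from the $z$-measures
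\[
P_\xi(\mu)=(1-\xi)^{zz'/\theta}\xi^{|\mu|}\omega(\mu),\qquad 0<\xi<1,
\]
see \cite{BOz,kerov}. Let $D_L(y)$ be the upper or the lower limit of $P_\xi(\mu_1\leq m)$ as $\xi\to1$ and $m(1-\xi)\to y>0$.

\begin{prop}
Let $z,z'$ satisfy (C2) and $z+z'<1$. Then, for some $\varepsilon>0$,
\[
D_L(y)=G_\theta\br{1-z,\,1-z'}{1-z-z'}\,y^{zz'/\theta}\bigl(1+O(y^\varepsilon)\bigr)\qquad\text{as }y\to0.
\]
\end{prop}
\begin{proof}
We have $P_\xi(\mu_1\leq m)=(1-\xi)^{zz'/\theta}Z^+\,\mathbb E_{Q^+}\xi^{|\mu|}$. Lemma~\ref{tail} with $L=y^{-1/2}$ shows that the expectation is $1+O(y^\varepsilon)$. It remains to apply (\ref{A3}) to (\ref{Zplus}).
\end{proof}

\section*{Appendix A}
Let $\Gamma_2(x|1,\theta)$ be the zeta-regularized double gamma function \cite{barnes}, and put $G_\theta(x)=\Gamma_2(1|1,\theta)/\Gamma_2(x|1,\theta)$. This function is entire and satisfies
\begin{equation}\label{A1}\tag{A.1}
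G_\theta(x+\theta)=\frac{\Gamma(x)}{\sqrt{2\pi}}\,G_\theta(x),\qquad
G_\theta(x+1)=\frac{\theta^{x/\theta-1/2}\,\Gamma(x/\theta)}{\sqrt{2\pi}}\,G_\theta(x).
\end{equation}
The function $G_1$ differs from the Barnes $G$-function by the factor $(2\pi)^{(1-x)/2}$, which cancels in (\ref{C}).

Stirling's formula for $\Gamma_2$ gives, as $\re x\to+\infty$ with bounded imaginary part,
\[
E_{a,b}(x):=G_\theta\br{x+a,\,x+b}{x,\,x+a+b}=x^{-ab/\theta}\bigl(1+O(x^{-1})\bigr).
\]
By (\ref{A1}), the following products telescope:
\begin{align}
\label{A2}\tag{A.2}\prod_{j=0}^{N-1}R_{a,b}(x+j\theta)&=\frac{E_{a,b}(x)}{E_{a,b}(x+N\theta)}\sim E_{a,b}(x)\,(\theta N)^{ab/\theta},\\
\label{A3}\tag{A.3}\prod_{j=1}^mR_{a/\theta,b/\theta}(j/\theta)&=\frac{E_{a,b}(1)}{E_{a,b}(m+1)}\sim E_{a,b}(1)\,m^{ab/\theta}.
\end{align}

\end{document}
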